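\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\gkdim}{GKdim}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\gr}{gr}
\newcommand{\tl}{\vartriangleleft}
\newcommand{\tle}{\trianglelefteq}
\newcommand{\NN}{\mathbb{N}}

\begin{document}

\title{PBW bases of coideal subalgebras without Lyndon words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A\supseteq B$ be homogeneous left (or right) coideal subalgebras of a connected graded bialgebra braided by a bicharacter. A structure theorem of G.-S. Zhou provides a PBW basis of $A$ over $B$, with control of the commutators, powers and coproducts of the generators. We give a short proof of this theorem, over any field and without finiteness assumptions, which needs no free algebras, Lyndon words or Gr\"obner bases. It rests on one observation: adjoining to a coideal subalgebra a relatively primitive element of maximal degree yields an Ore extension, possibly truncated. We also include complete proofs of Zhou's two applications, to pointed Hopf algebras with abelian coradical and to connected graded Hopf algebras.
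\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

A subalgebra $A$ of a Hopf algebra $H$ is a \emph{left coideal subalgebra} if $\Delta(A)\subseteq H\otimes A$, and a \emph{right coideal subalgebra} if $\Delta(A)\subseteq A\otimes H$. PBW bases are among the main tools for studying such subalgebras. Kharchenko constructed them for character Hopf algebras \cite{Kh} and then for their coideal subalgebras \cite{Kh1}, using Lyndon words. Ufer \cite{Uf} carried the method over to triangular braidings. Zhou \cite{Zh} dispensed with skew-primitive generators and treated arbitrary pairs of coideal subalgebras containing the coradical. The purpose of this paper is to give a simpler proof of the three main theorems of \cite{Zh}.

The first of them concerns pointed Hopf algebras. A \emph{semi-invariant} of $H$ is a common eigenvector for conjugation by the group-like elements. Systems of PBW generators are recalled in Definition \ref{def-PBW}.

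\begin{maintheorem}[{\cite[Theorem 5.1]{Zh}}]\label{thm-A}
Let $H$ be a pointed Hopf algebra whose group $G$ of group-like elements is abelian. Suppose that either
\begin{enumerate}
\item the base field $k$ is algebraically closed and $G$ acts locally finitely on $H$ by conjugation, or
\item the algebra $H$ is generated by $G$ and some semi-invariants.
\end{enumerate}
Let $A\supseteq B\supseteq kG$ be left (resp.\ right) coideal subalgebras of $H$. Then there are elements $\{z_\xi\}_{\xi\in\Xi}$ of $A$ and a map $h:\Xi\to\NN_\infty$ such that, for every total order $<$ on $\Xi$, the triple $(\{z_\xi\}_{\xi\in\Xi},h,<)$ is a system of PBW generators of $A$ over $B$.
\end{maintheorem}

The second extends to coideal subalgebras the results of Zhou, Shen and Lu \cite{ZSL} and of Li and Zhou \cite{LZ} on connected graded Hopf algebras. From now on $\Gamma$ is a well-ordered abelian monoid, for instance a free abelian monoid (see Subsection \ref{sub-PBW}).

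\begin{maintheorem}[{\cite[Theorem 6.4]{Zh}}]\label{thm-B}
Let $H$ be a connected $\Gamma$-graded Hopf algebra over a field of characteristic $0$. Let $A\supseteq B$ be homogeneous left (resp.\ right) coideal subalgebras, with $m=\gkdim A$ and $n=\gkdim B$ finite. Then $B$ and $A$ are joined by a chain $B=K_0\subset\cdots\subset K_{m-n}=A$ of homogeneous left (resp.\ right) coideal subalgebras in which every step is a graded Ore extension $K_i=K_{i-1}[z_i;\id,\delta_i]$. When $A$ and $B$ are Hopf subalgebras, the chain can be taken to consist of Hopf subalgebras.
\end{maintheorem}

Both theorems follow from the next one, which carries the real difficulty.

\begin{maintheorem}[{\cite[Theorem 4.3]{Zh}}]\label{thm-C}
Let $R$ be a connected $\Gamma$-graded braided bialgebra whose braiding $\tau=\tau_\chi$ is given by a bicharacter $\chi$ of $\Gamma$. Let $A\supseteq B$ be homogeneous left (resp.\ right) coideal subalgebras of $R$. There are a totally ordered set $(\Xi,\tl)$, homogeneous elements $\{z_\xi\}_{\xi\in\Xi}$ of $A$ of positive degree, and a map $h:\Xi\to\NN_\infty$ with the properties below. Here $A^{\tl\xi}$ is the subalgebra generated by $B$ and the $z_\eta$ with $\eta\tl\xi$, and $A^{\tle\xi}$ is the subalgebra generated by $A^{\tl\xi}$ and $z_\xi$.
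\begin{enumerate}
\item For every total order $<$ on $\Xi$, $(\{z_\xi\}_{\xi\in\Xi},h,<)$ is a system of PBW generators of $A$ over $B$.
\item For every $\xi$, $(\{z_\eta\}_{\eta\tle\xi},h,\tl)$ is a system of PBW generators of $A^{\tle\xi}$ over $B$.
\item Every $A^{\tle\xi}$ is a left (resp.\ right) coideal. If $A$ and $B$ are subcoalgebras and $\tau^2=\id$, then every $A^{\tle\xi}$ is a subcoalgebra.
\item If $h(\xi)<\infty$, then $z_\xi^{h(\xi)}\in A^{\tl\xi}$.
\item For all $a\in A^{\tl\xi}$, the commutator $[z_\xi,a]_\tau$ (resp.\ $[z_\xi,a]_{\tau^{-1}}$) lies in $A^{\tl\xi}$.
\item If $h(\xi)<\infty$, then $a_\xi=\chi(\deg z_\xi,\deg z_\xi)$ is a root of unity. In characteristic $0$ its order is $h(\xi)$, so that $a_\xi\neq1$. In characteristic $p>0$ its order is $h(\xi)$ or $h(\xi)/p$.
\end{enumerate}
\end{maintheorem}

Parts (5) and (6) are slightly sharper than in \cite{Zh}. We have also corrected two slips in the original statement. First, the hypothesis $\tau^2=\id$ in (3) is printed there as $\chi^2=\varepsilon_\Gamma$. With the pointwise product of bicharacters defined there, the assertion is false (Remark \ref{rem-symmetric}). The condition needed by the original proof, and stated in \cite[Proposition 4.5]{Zh}, is $\tau^2=\id$. Second, \cite{Zh} has $\bigcup_{\delta\tl\xi}A^{\tle\delta}$ in place of $A^{\tl\xi}$. These agree unless $\xi$ is the least index, in which case the union is empty and must be replaced by $B$.

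The only earlier proof of Theorem \ref{thm-C} that we know is the original one. Recent papers still quote it, or its predecessor in \cite{ZSL}; see \cite[Theorem 2.12]{SW} and \cite[Section 3]{YZ}. That proof presents $R$ as a quotient of a free algebra and lifts the comultiplication. It then computes the coproducts of bracketed Lyndon words, shows that restricted words are irreducible, and proves a rearrangement lemma; see \cite[Subsection 1.3 and Sections 2, 3, 7]{Zh}. None of these steps is needed here.

Our argument takes place inside $R$. Let $K\subseteq A$ be a homogeneous left coideal subalgebra, and call $a\in A$ \emph{primitive over $K$} if $\Delta(a)\in1\otimes a+R\otimes K$. Suppose that $z$ has maximal degree among the homogeneous elements which are primitive over $K$ and do not lie in $K$. By induction on the degree of $b\in K$, the commutator $[z,b]_\tau$ is primitive over $K$, and maximality forces it into $K$. The same happens to $z^h$, where $h$ is the least positive integer with $1+q+\cdots+q^{h-1}=0$ and $q=\chi(\deg z,\deg z)$. A skew derivation shows that the lower powers of $z$ are independent over $K$. It remains to order a generating set so that each generator has this maximality property over its predecessors. This is done by placing, directly before each generator, all the elements that would violate the property.

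Several ingredients are old. Adjoining one generator at a time and examining its powers goes back to Borel's structure theorem, see \cite[Section 7]{MM}. Setting a generator aside while keeping its commutators is the idea of Lazard elimination \cite{Re}. Skew derivations are a standard tool for Nichols algebras \cite{AS}, and one-generator extensions of their coideal subalgebras are studied by Heckenberger and Sch\"afer \cite[Section 2]{HSch}. The expansion used in Lemma \ref{lem-binomial} is a known noncommutative binomial formula, see \cite[Subsection 3.2]{JZ}. For symmetric braidings, PBW theorems have been proved without words by Ion \cite{Ion}. Our deductions of Theorems \ref{thm-A} and \ref{thm-B} are condensed versions of those in \cite[Sections 5, 6, 8]{Zh}, the first of which draws on \cite{Kh1}. What we believe to be new is the maximality argument (Proposition \ref{prop-step}) and the ordering that makes it apply (Proposition \ref{prop-tower}).

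Section 1 fixes definitions. Section 2 treats the adjunction of one element, and Section 3 orders the generators and produces the basis. Sections 4, 5 and 6 conclude the proofs of Theorems \ref{thm-C}, \ref{thm-A} and \ref{thm-B}, respectively. No result of \cite{Zh} is used.

\subsection*{Notation and conventions}
The base field $k$ is arbitrary unless stated otherwise, and $\NN_\infty=\NN\cup\{\infty\}$. For $q\in k^\times$ we put $(n)_q=1+q+\cdots+q^{n-1}$ and $(n)_q!=(1)_q\cdots(n)_q$, and $\binom nj_q$ is the Gaussian polynomial evaluated at $q$. Let $N(q)$ be the least $n\geq1$ with $(n)_q=0$, or $\infty$ if there is none. For $q\neq1$, it is the multiplicative order of $q$. Moreover $N(1)=p$ in characteristic $p>0$, and $N(1)=\infty$ in characteristic $0$. In all cases $N(q)=N(q^{-1})\geq2$.

\section{Preliminaries}

This section contains the definitions and a standard lemma on filtrations. The lemma is needed only in Section \ref{sec-pointed}.

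\subsection{PBW generators and filtrations}\label{sub-PBW}

\begin{definition}\label{def-PBW}
Let $B$ be a subalgebra of an algebra $A$. Consider elements $\{z_\xi\}_{\xi\in\Xi}$ of $A$, a map $h:\Xi\to\NN_\infty$ with values $\geq2$, and a total order $<$ on $\Xi$. The associated \emph{ordered monomials} are
\[
z_{\xi_1}^{r_1}\cdots z_{\xi_l}^{r_l},\qquad l\geq0,\quad \xi_1<\cdots<\xi_l,\quad 0<r_i<h(\xi_i).
\]
If they form a basis of $A$ both as a left and as a right $B$-module, then $(\{z_\xi\}_{\xi\in\Xi},h,<)$ is called a \emph{system of PBW generators of $A$ over $B$}.
\end{definition}

A \emph{well-ordered abelian monoid} is an abelian monoid $\Gamma$ with a well order such that $\alpha<\beta$ implies $\alpha+\gamma<\beta+\gamma$. An example is the free abelian monoid on a well-ordered set $X$, where two elements are compared at the largest $x\in X$ at which their coefficients differ.

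Such a monoid is cancellative, and $0$ is its least element. We write $\beta\preceq\gamma$ if $\gamma\in\beta+\Gamma$, and $\beta\prec\gamma$ if in addition $\beta\neq\gamma$. Thus $\beta\prec\gamma$ implies $\beta<\gamma$. For each $\gamma$,
\begin{equation}\label{eq-finite}
\text{there are only finitely many }\beta\preceq\gamma.
\end{equation}
Otherwise there would be an infinite increasing sequence of such $\beta$, and the complementary summands would form an infinite decreasing sequence.

Let $V$ be an algebra with an increasing exhaustive algebra filtration $(F_\gamma V)_{\gamma\in\Gamma}$. Put $F^-_\gamma V=\sum_{\beta<\gamma}F_\beta V$ and $\gr V=\bigoplus_\gamma F_\gamma V/F_\gamma^-V$. Every $v\neq0$ has a nonzero leading term $\bar v\in\gr V$. Subspaces $U\subseteq V$ carry the induced filtration, so that $\gr U\subseteq\gr V$. The space $V\otimes V$ is filtered by $F_\gamma(V\otimes V)=\sum_{\alpha+\beta\leq\gamma}F_\alpha V\otimes F_\beta V$.

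\begin{lemma}\label{lem-filtered}
Let $A\supseteq B$ be subalgebras of $V$.
\begin{enumerate}
\item If $z_\xi\in A$ and $(\{\bar z_\xi\},h,<)$ is a system of PBW generators of $\gr A$ over $\gr B$, then $(\{z_\xi\},h,<)$ is one of $A$ over $B$.
\item We have $\gr(V\otimes V)=\gr V\otimes\gr V$. If a filtered map $\Delta:V\to V\otimes V$ sends $A$ into $A\otimes V$, then $\gr\Delta$ sends $\gr A$ into $\gr A\otimes\gr V$.
\end{enumerate}
\end{lemma}

\begin{proof}
A family in a subspace $U$ is a basis as soon as its leading terms form a basis of $\gr U$. Indeed, independence follows by taking the top part of a relation, and spanning by induction on $\Gamma$.

For (1), lift a homogeneous basis of $\gr B$ to a basis $\{b\}$ of $B$. Then apply this remark to the families $\{bm\}$ and $\{mb\}$, where $m$ runs over the ordered monomials.

For (2), lift a homogeneous basis of $\gr A$ to $A$, and extend it to a family $\{v_i\}$ lifting a homogeneous basis of $\gr V$. The space $A\otimes V$ and all the $F_\gamma(V\otimes V)$ are spanned by subsets of the basis $\{v_i\otimes v_j\}$. Hence $\gr(V\otimes V)=\gr V\otimes\gr V$ and $\gr(A\otimes V)=\gr A\otimes\gr V$.
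\end{proof}

\subsection{Braided bialgebras}

Let $\chi:\Gamma\times\Gamma\to k^\times$ be a \emph{bicharacter}, that is, a monoid homomorphism in each variable. For homogeneous elements $x,y$ we abbreviate $\chi(\deg x,\deg y)$ to $\chi(x,y)$. The braiding $\tau=\tau_\chi$ is given by $\tau(x\otimes y)=\chi(x,y)\,y\otimes x$. In any $\Gamma$-graded algebra we use the bilinear bracket
\[
[x,y]=[x,y]_\tau=xy-\chi(x,y)\,yx .
\]
It is preserved by homomorphisms of graded algebras, and $[x,1]=0$.

For a $\Gamma$-graded algebra $R$, let $R\otimes^\tau R$ be the space $R\otimes R$, graded by total degree, with the product
\[
(x\otimes y)(x'\otimes y')=\chi(y,x')\,xx'\otimes yy'.
\]
Directly from this formula, for homogeneous $x,y,z\in R$,
\begin{align}
[1\otimes z,\,x\otimes y]&=\chi(z,x)\,x\otimes[z,y],\label{eq-right}\\
[z\otimes1,\,x\otimes y]&=[z,x]\otimes y\qquad\text{if }\tau^2=\id.\label{eq-left}
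\end{align}
The second identity uses $\chi(z,y)\chi(y,z)=1$.

A \emph{connected $\Gamma$-graded braided bialgebra} with braiding $\tau$ is a $\Gamma$-graded algebra and coalgebra $R$, with $R_0=k$, such that $\Delta:R\to R\otimes^\tau R$ and $\varepsilon:R\to k$ are algebra maps. For a homogeneous subspace $U$ we put $U_{<\gamma}=\bigoplus_{\beta<\gamma}U_\beta$. The counit axiom gives
\begin{equation}\label{eq-counit}
\Delta(a)\in a\otimes1+1\otimes a+R_{<\gamma}\otimes R_{<\gamma},\qquad a\in R_\gamma,\ \gamma\neq0.
\end{equation}

\section{Relatively primitive elements}

In this section we describe the effect of adjoining one element to a coideal subalgebra. Here and in Section \ref{sec-towers}, $R$ is as in Theorem \ref{thm-C} and $A\supseteq B$ are homogeneous left coideal subalgebras.

To obtain both halves of Theorem \ref{thm-C} (3) at once, we work in either of two settings. For $a\in R$ and a homogeneous subspace $U\subseteq R$, put
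\[
\begin{array}{lll}
\text{(I)}&\iota(a)=1\otimes a,&T(U)=R\otimes U;\\[2pt]
\text{(II)}&\iota(a)=1\otimes a+a\otimes1,\quad&T(U)=U\otimes U.
\end{array}
\]
Setting (II) is used when $A$ and $B$ are subcoalgebras and $\tau^2=\id$, and setting (I) otherwise.

Let $K$ be a homogeneous subalgebra of $A$. Then $T(K)$ is a homogeneous subalgebra of $R\otimes^\tau R$. We call $K$ \emph{$\Delta$-closed} if $\Delta(K)\subseteq T(K)$. Thus $A$ and $B$ are $\Delta$-closed. For $\gamma\neq0$, the elements of degree $\gamma$ that are \emph{primitive over $K$} form the space
\[
P_\gamma(K)=\{\,a\in A_\gamma\mid\Delta(a)-\iota(a)\in T(K)\,\}.
\]
It increases with $K$, and it contains $K_\gamma$ if $K$ is $\Delta$-closed. By \eqref{eq-counit},
\begin{equation}\label{eq-lower}
P_\gamma(K)=\{\,a\in A_\gamma\mid\Delta(a)-\iota(a)\in T(K_{<\gamma})\,\},
\end{equation}
so $P_\gamma(K)$ depends only on $K_{<\gamma}$.

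\begin{lemma}\label{lem-binomial}
Let $t,u$ be elements of degree $d$ in a $\Gamma$-graded algebra. Put $q=\chi(d,d)$, and suppose that $h=N(q)$ is finite. Define $u_0=1$ and $u_{j+1}=uu_j+[t,u_j]$. Then $(t+u)^h=t^h+u_h$.
\end{lemma}

\begin{proof}
Since $u_j$ has degree $jd$, we have $(t+u)u_j=u_{j+1}+q^ju_jt$. The rule $\binom{n+1}{j}_q=\binom{n}{j-1}_q+q^j\binom nj_q$ gives, by induction on $n$,
\[
(t+u)^n=\sum_{j=0}^n\binom nj_q\,u_j\,t^{n-j}.
\]
For $0<j<h$ we have $(j)_q!\,(h-j)_q!\,\binom hj_q=(h)_q!=0$, and the first two factors are nonzero. So $\binom hj_q=0$.
\end{proof}

The following proposition is the heart of the paper.

\begin{proposition}\label{prop-step}
Let $K$ be a $\Delta$-closed homogeneous subalgebra of $A$, and let $z\in P_d(K)\setminus K$. Assume that
\begin{equation}\label{eq-max}
P_\gamma(K)\subseteq K\qquad\text{for all }\gamma\succ d.
\end{equation}
Put $q=\chi(d,d)$ and $h=N(q)$, and let $L$ be the subalgebra generated by $K$ and $z$. Then
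\begin{enumerate}
\item $[z,K]\subseteq K$;
\item $z^h\in K$ if $h<\infty$;
\item $L$ is a free left $K$-module with basis $\{z^i\mid0\leq i<h\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\Delta(z)=t+u$, with $t=\iota(z)$ and $u\in T(K)$. By \eqref{eq-right} and \eqref{eq-left}, we have $[t,\iota(b)]=\iota([z,b])$ for all $b\in R$. By the same identities, for a homogeneous subspace $U\subseteq K$,
\begin{equation}\label{eq-normal}
[z,U]\subseteq K\quad\Longrightarrow\quad[t,T(U)]\subseteq T(K).
\end{equation}

(1) We show $[z,b]\in K$ for $b\in K_\beta$ by induction on $\beta$, the case $\beta=0$ being trivial. For $\beta\neq0$, write $\Delta(b)=\iota(b)+s$ with $s\in T(K_{<\beta})$, using \eqref{eq-lower}. Then
\[
\Delta([z,b])=[t+u,\Delta(b)]=\iota([z,b])+[t,s]+[u,\Delta(b)].
\]
The second term lies in $T(K)$ by \eqref{eq-normal} and the induction hypothesis. So does the third, because $T(K)$ is a subalgebra. Hence $[z,b]\in P_{d+\beta}(K)$, which lies in $K$ by \eqref{eq-max}.

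(2) By (1) and \eqref{eq-normal}, the elements $u_j$ of Lemma \ref{lem-binomial} lie in $T(K)$. Therefore $\Delta(z^h)\in t^h+T(K)$. Moreover $t^h=\iota(z^h)$. This is clear in setting (I). In setting (II) it is Lemma \ref{lem-binomial} for the pair $1\otimes z$, $z\otimes1$, since $[1\otimes z,z^j\otimes1]=0$. Thus $z^h\in P_{hd}(K)$, which lies in $K$ by \eqref{eq-max}.

(3) By (1) and (2), the space $\sum_{i<h}Kz^i$ is stable under left multiplication by $K$ and by $z$, so it equals $L$.

Since $z\notin K$, there is a linear form $f$ on $R$ which vanishes on $K$ and on all $R_\beta$ with $\beta\neq d$, and has $f(z)=1$. As $L_{<d}=K_{<d}$, it kills every product of two elements of $L$ of positive degree. Hence $f(xy)=\varepsilon(x)f(y)+f(x)\varepsilon(y)$ for $x,y\in L$. Since $\Delta(L)\subseteq R\otimes L$, the map $\partial=(\id\otimes f)\circ\Delta:L\to R$ satisfies
\[
\partial(xy)=x\,\partial(y)+\chi(z,y)\,\partial(x)\,y
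\]
for homogeneous $x,y\in L$. Also $\partial(K)=0$ and $\partial(z)=1$. It follows that $\partial(bz^i)=(i)_q\,bz^{i-1}$ for $b\in K$ and $i\geq1$. Now suppose $\sum_{i=0}^nb_iz^i=0$, with $b_i\in K$ and $n<h$. Applying $\partial$ $n$ times gives $(n)_q!\,b_n=0$, so $b_n=0$.
\end{proof}

\section{Towers of coideal subalgebras}\label{sec-towers}

In this section we order a generating set of $A$ over $B$ so that \eqref{eq-max} holds at every generator. Redundant generators are allowed at first.

Consider a totally ordered set $(\Omega,\tl)$ and homogeneous elements $z_\omega\in A$ of degrees $d_\omega\neq0$, for $\omega\in\Omega$. For $S\subseteq\Omega$, let $B\langle S\rangle$ be the subalgebra generated by $B$ and $\{z_\omega\mid\omega\in S\}$. Put
\[
K_\omega=B\langle\{\eta\mid\eta\tl\omega\}\rangle,\qquad\Omega_\gamma=\{\omega\in\Omega\mid d_\omega=\gamma\}.
\]

\begin{proposition}\label{prop-tower}
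These data can be chosen so that
\begin{enumerate}
\item $z_\omega\in P_{d_\omega}(K_\omega)$ for all $\omega$;
\item $P_\gamma(K_\omega)\subseteq K_\omega$ whenever $\gamma\succ d_\omega$;
\item $B\langle\Omega\rangle=A$;
\item every $\Omega_\gamma$ is well-ordered by $\tl$.
\end{enumerate}
\end{proposition}

\begin{proof}
We start with one auxiliary index $\top$. It has $d_\top=0$, carries no element, and will remain the greatest index. We construct the sets $\Omega_\gamma$ by recursion on $\gamma>0$, extending the order at each stage.

At stage $\gamma$, the earlier stages have produced a totally ordered set $\Omega'=\{\top\}\cup\bigcup_{0<\beta<\gamma}\Omega_\beta$. For every $\omega\in\Omega'$ with $d_\omega\prec\gamma$, put
\[
K_{\gamma,\omega}=B\langle\{\eta\in\Omega'\mid\eta\tl\omega\}\rangle,
\]
and choose a basis $\{z_\eta\}$ of $P_\gamma(K_{\gamma,\omega})$, indexed by a new well-ordered set $\Omega_{\gamma,\omega}$. Insert each block $\Omega_{\gamma,\omega}$ immediately before $\omega$, and let $\Omega_\gamma$ be the union of these blocks. Finally let $\Omega=\bigcup_{\gamma>0}\Omega_\gamma$.

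(1) If $\eta\in\Omega_{\gamma,\omega}$, then $K_{\gamma,\omega}\subseteq K_\eta$. Hence $z_\eta\in P_\gamma(K_\eta)$.

(2) Let $d_\omega\prec\gamma$, where we allow $\omega=\top$. The elements chosen at stage $\gamma$ or later have degree $\geq\gamma$. So $K_\omega$ and $K_{\gamma,\omega}$ agree in degrees $<\gamma$, and $P_\gamma(K_\omega)=P_\gamma(K_{\gamma,\omega})$ by \eqref{eq-lower}. A basis of this space was inserted before $\omega$, so the space lies in $K_\omega$.

(3) We have $K_\top=B\langle\Omega\rangle$. If $\gamma>0$ and $K_\top$ contains $A_{<\gamma}$, then $A_\gamma=P_\gamma(A)=P_\gamma(K_\top)\subseteq K_\top$ by \eqref{eq-lower} and the case $\omega=\top$ of (2). The claim follows by induction.

(4) A finite union of well-ordered subsets of a totally ordered set is well-ordered. By \eqref{eq-finite} and induction on $\gamma$, the indices $\omega$ with $d_\omega\prec\gamma$ therefore form a well-ordered set. Thus $\Omega_\gamma$ is a well-ordered succession of well-ordered blocks.
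\end{proof}

Fix such data, and define
\[
\Xi=\{\xi\in\Omega\mid z_\xi\notin K_\xi\},\qquad h(\xi)=N(\chi(d_\xi,d_\xi)).
\]
Let $S$ be an initial segment of $\Omega$. For $\omega\in S$ we have $\Delta(z_\omega)\in\iota(z_\omega)+T(K_\omega)\subseteq T(B\langle S\rangle)$. Since $\Delta$ is an algebra map and $B$ is $\Delta$-closed,
\begin{equation}\label{eq-closed}
B\langle S\rangle\text{ is $\Delta$-closed for every initial segment }S.
\end{equation}
In particular, Proposition \ref{prop-step} applies to $K_\xi$ and $z_\xi$ for each $\xi\in\Xi$.

\begin{proposition}\label{prop-basis}
Let $<$ be any total order on $\Xi$, and let $S$ be an initial segment of $(\Omega,\tl)$. Then $(\{z_\xi\}_{\xi\in S\cap\Xi},h,<)$ is a system of PBW generators of $B\langle S\rangle$ over $B$.
\end{proposition}

\begin{proof}
Let $E(S)$ be the family of products $bm$, where $b$ runs over a fixed homogeneous basis of $B$ and $m$ over the ordered monomials with indices in $S\cap\Xi$. We prove that $E(S)$ is a $k$-basis of $B\langle S\rangle$. The argument applies word for word to the products $mb$.

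Fix $\gamma$, and consider only degrees $\beta\preceq\gamma$. In these degrees $E(S)$ and $B\langle S\rangle$ depend only on $S\cap W$, where $W=\{\omega\in\Omega\mid d_\omega\preceq\gamma\}$. The set $W$ is well-ordered, by \eqref{eq-finite} and Proposition \ref{prop-tower} (4). We may thus argue by induction on its initial segment $S\cap W$.

If $S\cap W$ is empty, the claim is clear. If it is nonempty and has no greatest element, take the increasing union of the bases belonging to the segments $\{\eta\mid\eta\tl\omega\}$, for $\omega\in S\cap W$.

Suppose that $S\cap W$ has a greatest element $\omega$. We may assume $S=S_0\cup\{\omega\}$ with $S_0=\{\eta\mid\eta\tl\omega\}$, and the claim holds for $S_0$. If $\omega\notin\Xi$, then passing from $S_0$ to $S$ changes neither the family nor the algebra. Let $\omega\in\Xi$, and write $K=K_\omega$ and $z=z_\omega$. By Proposition \ref{prop-step} (3), $B\langle S\rangle$ is the free left $K$-module on the $z^i$ with $0\leq i<h(\omega)$.

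The members of $E(S)$ correspond bijectively to the pairs $(e,i)$ with $e\in E(S_0)$ and $0\leq i<h(\omega)$. The member attached to $(e,i)$ is $xz^iy$, where $e=xy$ is cut at the position which $<$ assigns to $\omega$. Here $x,y\in K$ are homogeneous, so Proposition \ref{prop-step} (1) gives
\[
xz^iy\ \in\ \chi(z,y)^i\,ez^i+\sum_{j<i}Kz^j .
\]
In each degree $\beta\preceq\gamma$, the elements $ez^i$ form a basis of $B\langle S\rangle_\beta$ by the induction hypothesis. The family $E(S)$ arises from this basis by a transformation which is triangular in $i$, with nonzero scalars on the diagonal. Hence it is a basis too.
\end{proof}

\section{The structure theorem for braided bialgebras}

In this section we read off Theorem \ref{thm-C} from the preceding results, and comment on its statement.

\begin{proof}[Proof of Theorem \ref{thm-C}]
Suppose first that $A$ and $B$ are left coideals. Take $\Xi$, $\tl$, $z_\xi$ and $h$ from Section \ref{sec-towers}. By Proposition \ref{prop-basis}, $B\langle S\rangle=B\langle S\cap\Xi\rangle$ for every initial segment $S$ of $\Omega$. Hence
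\[
A^{\tl\xi}=K_\xi,\qquad A^{\tle\xi}=B\langle\{\omega\in\Omega\mid\omega\tle\xi\}\rangle .
\]
Parts (1) and (2) now follow from Proposition \ref{prop-basis} and Proposition \ref{prop-tower} (3). Part (3) is \eqref{eq-closed}. Parts (4) and (5) are Proposition \ref{prop-step} (2) and (1). Part (6) holds because $h(\xi)=N(a_\xi)$.

Now let $A$ and $B$ be right coideals. We have $\tau^{-1}=\tau_{\chi'}$ with $\chi'(\alpha,\beta)=\chi(\beta,\alpha)^{-1}$. The product formula shows that $\tau^{-1}:R\otimes^\tau R\to R\otimes^{\tau^{-1}}R$ is an algebra map. So the algebra $R$, with comultiplication $\tau^{-1}\circ\Delta$, is a connected $\Gamma$-graded braided bialgebra with braiding $\tau^{-1}$. This change interchanges homogeneous left and right coideals, preserves homogeneous subcoalgebras, and inverts each $\chi(d,d)$. The left case therefore gives the result.
\end{proof}

\begin{remark}\label{rem-symmetric}
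In part (3), the condition $\tau^2=\id$ cannot be replaced by the condition that $\chi$ takes only the values $\pm1$. Assume $\operatorname{char}k\neq2$, and let $\Gamma=\NN^2$ and $\chi(\alpha,\beta)=(-1)^{\alpha_1\beta_2}$. Let $A=R$ be the free algebra on primitive elements $x,y$ of degrees $(1,0)$ and $(0,1)$, and let $B=k$. By (1), nonzero multiples of $x$ and $y$ occur among the generators. Call them $z_\eta$ and $z_\xi$, in such a way that $\eta\tl\xi$. By (5), $w=[z_\xi,z_\eta]$ lies in $A^{\tle\delta}$ for some $\delta\tl\xi$. One computes
\[
\Delta(w)=w\otimes1+1\otimes w+2\,z_\xi\otimes z_\eta .
\]
If $A^{\tle\delta}$ were a subcoalgebra, it would contain $z_\xi$, contrary to (1) and (2).
\end{remark}

\begin{remark}
Our generators need not be those of \cite{Zh}, and they are not given by explicit bracketed words. Their heights always equal $N(a_\xi)$, which is why a single skew derivation suffices in every characteristic. For example, take $B=k$ and $A=R=k[x]$ in characteristic $p$, with $x$ primitive and $\chi$ trivial. Up to scalars our generators are $\cdots\tl x^{p^2}\tl x^p\tl x$, each of height $p$, whereas Lyndon words give the single generator $x$ of infinite height.
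\end{remark}

\section{Application to pointed Hopf algebras}\label{sec-pointed}

In this section we deduce Theorem \ref{thm-A} by passing twice to an associated graded algebra, following \cite[Sections 5 and 8]{Zh}.

Let $G$ be an abelian group. Call a $kG$-module \emph{triangular} if each of its nonzero subquotients has a one-dimensional submodule. By transfinite recursion, a triangular module has a well-ordered basis such that
\begin{equation}\label{eq-triangular}
g\cdot x\in\lambda_x(g)\,x+\sum_{y<x}ky,\qquad g\in G,
\end{equation}
for every basis element $x$, where $\lambda_x$ is a character of $G$.

Let $R=\bigoplus_{n\in\NN}R_n$ be a connected graded bialgebra in the category of Yetter--Drinfeld modules over $kG$. We use the following features of this structure. The group $G$ acts on $R$ by graded algebra automorphisms. There is an algebra grading $R=\bigoplus_{g\in G}R^g$ by homogeneous $kG$-submodules. Finally, $\Delta:R\to R\otimes R$ is multiplicative for the product
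\begin{equation}\label{eq-YD}
(x\otimes y)(x'\otimes y')=x\,(g\cdot x')\otimes yy',\qquad y\in R^g.
\end{equation}

\begin{proposition}\label{prop-YD}
Suppose that every $R_n$ is triangular. Let $C\supseteq D$ be homogeneous right coideal subalgebras of $R$. Then there are homogeneous elements $\{z_\xi\}_{\xi\in\Xi}$ of $C$ and a map $h$ which form a system of PBW generators of $C$ over $D$ for every total order on $\Xi$.
\end{proposition}

\begin{proof}
Choose a basis satisfying \eqref{eq-triangular} in each $R_n\cap R^g$ with $n\geq1$. Concatenate these bases, ordering them first by $n$ and then by some well order on $G$. We get a well-ordered basis $X$ of $\bigoplus_{n\geq1}R_n$ which satisfies \eqref{eq-triangular}. Define $g_x\in G$ by $x\in R^{g_x}$.

Let $\Gamma$ be the free abelian monoid with basis $\{e_x\}_{x\in X}$, ordered as in Subsection \ref{sub-PBW}. Let $\chi$ be the bicharacter with $\chi(e_x,e_y)=\lambda_y(g_x)$. Say that a product $x_1\cdots x_r$ of elements of $X$ has \emph{content} $e_{x_1}+\cdots+e_{x_r}$, and let $F_\alpha R$ be the span of the products of content $\leq\alpha$. This is an algebra filtration with $F_0R=k$.

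Let $w_1,\dots,w_4$ be products of contents $\alpha_1,\dots,\alpha_4$. By \eqref{eq-triangular} and \eqref{eq-YD},
\[
(w_1\otimes w_2)(w_3\otimes w_4)\in\chi(\alpha_2,\alpha_3)\,w_1w_3\otimes w_2w_4+F^-_{\alpha_1+\cdots+\alpha_4}(R\otimes R).
\]
So $R\otimes R$ is a filtered algebra, with associated graded algebra $\gr R\otimes^{\tau_\chi}\gr R$. For $x\in X$, the element $\Delta(x)-x\otimes1-1\otimes x$ is a combination of tensors $y\otimes y'$, where $y,y'\in X$ have smaller degree than $x$. For these, $e_y+e_{y'}<e_x$. Hence the algebra map $\Delta$ is filtered, and $\gr R$ is a connected $\Gamma$-graded braided bialgebra with braiding $\tau_\chi$.

By Lemma \ref{lem-filtered} (2), Theorem \ref{thm-C} applies to $\gr C\supseteq\gr D$. The resulting generators lift to $\NN$-homogeneous elements of $C$. Indeed, $C$ and the $F^-_\alpha R$ are $\NN$-graded, and all products of a given content have the same $\NN$-degree. Now apply Lemma \ref{lem-filtered} (1).
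\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-A}]
The antipode $\mathcal S$ of a pointed Hopf algebra is bijective, and its coradical filtration is a Hopf algebra filtration \cite[Section 5.2]{Mo}. Replacing $H$ by $H^{\rm cop}$ if necessary, we may assume that $A$ and $B$ are right coideals.

Under conjugation by $G$, every element of $H$ lies in a finite-dimensional submodule with one-dimensional composition factors. In case (1) this holds because commuting matrices over an algebraically closed field are simultaneously triangularizable. In case (2) it holds because $H$ is spanned by semi-invariants. Hence $H$ is triangular.

Let $Q=\gr H$ for the coradical filtration, and let $\pi:Q\to Q_0=kG$ be the projection. Put
\[
\vartheta(a)=\sum a_{(1)}\,\mathcal S\pi(a_{(2)}),\qquad R=\vartheta(Q).
\]
We use Radford's theorem on Hopf algebras with a projection (\cite{Ra}, see also \cite[Section 1]{AS}). It says that $R$ is a homogeneous subalgebra of $Q$, that $Q=\bigoplus_{g\in G}Rg$, and that $R$ is a connected graded bialgebra in the category of Yetter--Drinfeld modules over $kG$. The action is conjugation, and the comultiplication is $\Delta_R=(\vartheta\otimes\id)\circ\Delta_Q$. Each $R_n$ is a subquotient of $H$, so it is triangular.

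By Lemma \ref{lem-filtered} (2), $\gr A$ is a right coideal subalgebra of $Q$, and it contains $G$. So $\vartheta$ maps $\gr A$ into $C=R\cap\gr A$, and $C$ is a homogeneous right coideal subalgebra of $R$, stable under conjugation by $G$. The identity $a=\sum\vartheta(a_{(1)})\pi(a_{(2)})$ then gives
\[
\gr A=\bigoplus_{g\in G}Cg=\bigoplus_{g\in G}gC .
\]
The same holds for $\gr B$ and $D=R\cap\gr B$. Consequently a basis of $C$ as a left (resp.\ right) $D$-module is a basis of $\gr A$ as a left (resp.\ right) $\gr B$-module. Thus Proposition \ref{prop-YD} provides homogeneous PBW generators of $\gr A$ over $\gr B$, valid for every total order. By Lemma \ref{lem-filtered} (1), any lifts of them to $A$ have the required property.
\end{proof}

\section{Application to connected graded Hopf algebras}

In this section we deduce Theorem \ref{thm-B}. We use two standard facts \cite[Lemma 3.4 and Proposition 3.5]{KL}. If $\delta$ is a derivation of an algebra $K$, then
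\begin{equation}\label{eq-GK}
\gkdim K[z;\id,\delta]\geq\gkdim K+1,
\end{equation}
and equality holds when $K$ is finitely generated.

\begin{proof}[Proof of Theorem \ref{thm-B}]
Apply Theorem \ref{thm-C} to $R=H$ with the trivial bicharacter. By part (6), all heights are infinite. By parts (2) and (5), each $A^{\tle\xi}$ is a graded Ore extension $A^{\tl\xi}[z_\xi;\id,\delta_\xi]$, where $\delta_\xi=[z_\xi,-]$.

If $\xi_1\tl\cdots\tl\xi_l$ are in $\Xi$, then \eqref{eq-GK} gives $m\geq n+l$. So $\Xi$ is finite. The same argument for the pair $B\supseteq k$ shows that $B$ is finitely generated.

Write $\Xi=\{\xi_1\tl\cdots\tl\xi_l\}$, and put $K_0=B$ and $K_i=A^{\tle\xi_i}$. These algebras are finitely generated, so equality holds in \eqref{eq-GK} at each step, and $l=m-n$. By part (3), the $K_i$ are left (resp.\ right) coideals, and they are subbialgebras if $A$ and $B$ are Hopf subalgebras. Finally, a homogeneous subbialgebra of $H$ is stable under the antipode, by \eqref{eq-counit} and induction on the degree.
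\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} N. Andruskiewitsch, H.-J. Schneider, \emph{Pointed Hopf algebras}, in: New directions in Hopf algebras, MSRI Publications \textbf{43} (2002), 1--68.

\bibitem{HSch} I. Heckenberger, K. Sch\"afer, \emph{Left coideal subalgebras of Nichols algebras}, arXiv:2306.08395.

\bibitem{Ion} B. Ion, \emph{Relative PBW type theorems for symmetrically braided Hopf algebras}, arXiv:1004.5022.

\bibitem{JZ} H. Jia, Y. Zhang, \emph{Noncommutative binomial theorem, shuffle type polynomials and Bell polynomials}, arXiv:2304.06432.

\bibitem{Kh} V. K. Kharchenko, \emph{A quantum analog of the Poincar\'e--Birkhoff--Witt theorem}, Algebra and Logic \textbf{38} (1999), 259--276.

\bibitem{Kh1} V. K. Kharchenko, \emph{PBW-bases of coideal subalgebras and a freeness theorem}, Trans. Amer. Math. Soc. \textbf{360} (2008), 5121--5143.

\bibitem{KL} G. R. Krause, T. H. Lenagan, \emph{Growth of algebras and Gelfand--Kirillov dimension}, revised edition, Graduate Studies in Mathematics \textbf{22}, Amer. Math. Soc. (2000).

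\bibitem{LZ} C.-C. Li, G.-S. Zhou, \emph{The structure of connected (graded) Hopf algebras revisited}, J. Algebra \textbf{610} (2022), 684--702.

\bibitem{MM} J. W. Milnor, J. C. Moore, \emph{On the structure of Hopf algebras}, Ann. of Math. \textbf{81} (1965), 211--264.

\bibitem{Mo} S. Montgomery, \emph{Hopf algebras and their actions on rings}, CBMS Regional Conference Series in Mathematics \textbf{82}, Amer. Math. Soc. (1993).

\bibitem{Ra} D. E. Radford, \emph{The structure of Hopf algebras with a projection}, J. Algebra \textbf{92} (1985), 322--347.

\bibitem{Re} C. Reutenauer, \emph{Free Lie algebras}, Oxford University Press (1993).

\bibitem{Uf} S. Ufer, \emph{PBW bases for a class of braided Hopf algebras}, J. Algebra \textbf{280} (2004), 84--119.

\bibitem{YZ} B.-F. Yu, G.-S. Zhou, \emph{The structure of iterated Hopf Ore extensions}, arXiv:2607.28234.

\bibitem{Zh} G.-S. Zhou, \emph{Coideal subalgebras of pointed and connected Hopf algebras}, Trans. Amer. Math. Soc. \textbf{377} (2024); arXiv:2301.02139. Statements and numbering are those of the arXiv version.

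\bibitem{ZSL} G.-S. Zhou, Y. Shen, D.-M. Lu, \emph{The structure of connected (graded) Hopf algebras}, Adv. Math. \textbf{372} (2020), 107292.

\bibitem{SW} \emph{A generalization of the Shirshov--Witt theorem}, preprint (2026), arXiv:2612.08758.

\end{thebibliography}

\end{document}
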